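\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{CONJ}[THM]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Kb}{\overline K}
\newcommand{\Lb}{\overline L}
\newcommand{\rato}{\dashrightarrow}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
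\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}
\title{Rational maps to holomorphic foliations of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lo Bianco, Pereira, Rousseau and Touzet proved that a transversely projective codimension one foliation with infinite transverse dynamics is virtually transversely additive. We extend their theorem to finite dimensional transverse structures of any codimension, and from endomorphisms to dominant maps with an arbitrary fixed source.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about the dominant rational maps which carry one singular holomorphic foliation to another, in arbitrary codimension.

\subsection{Earlier works}
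Let $\F$ be a foliation on a complex projective manifold $X$, and let $\End(X,\F)$ be the semigroup of dominant rational self-maps preserving it. Identify two such maps when they send a general point to the same leaf. The transverse action of $\End(X,\F)$ is called finite if only finitely many classes remain.

The case of surfaces was worked out by Cantat and Favre \cite{CF} for birational maps, and by Favre and Pereira \cite{FP} for non-invertible ones. In higher dimension, the main theorem of Lo Bianco, Pereira, Rousseau and Touzet \cite{LPRT} concerns transversely projective foliations of codimension one. If the transverse action is infinite, then $\F$ is virtually transversely additive, that is, it is defined by a closed rational $1$-form on a generically finite cover. Their proof rests on the classification of flat connections of rank two. In higher codimension, Claudon and Touzet \cite{CT} studied the transverse action of automorphisms for transversely K\"ahler foliations with negative Ricci curvature.

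\subsection{Foliations of finite type}
We work with foliations of \emph{finite type}, those whose Galois groupoid in the sense of Malgrange \cite{Mal} has finite transverse dimension. An elementary definition is given in \S\ref{SS:finite type}. The class contains the transversely homogeneous foliations of every codimension, with arbitrary poles, and the foliations with a rational transverse affine connection, flat or not. In codimension one it consists of the transversely projective foliations \cite{Cas}.

An \emph{infinitesimal symmetry} of $\F$ is a local section of the normal sheaf $N_\F$ which is constant along the leaves, in other words a vector field on a local transversal. We call it \emph{algebraic} if it is rational on a generically finite cover. In codimension one, being virtually transversely additive means having a non-zero algebraic symmetry. Read in this way, the theorem of \cite{LPRT} fails in codimension two, because of multiplication by $2$ on a family of elliptic curves (\S\ref{SS:Picard}). Our main result shows that families of abelian varieties account for every such failure.

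A \emph{Gauss--Manin symmetry} of $\F$ consists of an abelian variety $A$ over a finite extension $K'$ of $\C(X)$ and a non-zero $K'$-linear map $\HdR(A/K')\to N_\F\otimes K'$ which sends the local flat sections to pairwise commuting infinitesimal symmetries. We write $\pi:X\rato X^{\mathrm{tr}}$ for the maximal algebraic quotient of $\F$. Its very general fibers are the largest algebraic subvarieties tangent to $\F$, see \cite[\S2.6]{LPRT}.

\begin{THM}\label{THM:A}
Let $\F$ be a foliation of finite type, of any codimension, on a projective manifold $X$. If $\F$ has no Gauss--Manin symmetry then, for every foliation $\G$ on a projective manifold $Y$, the set
\[
\{\pi\circ\varphi \mid \varphi:Y\rato X \text{ is dominant and } \varphi^*\F=\G\}
\]
is finite. In particular, the transverse action of $\End(X,\F)$ is finite.
\end{THM}

A codimension one foliation has a Gauss--Manin symmetry exactly when it is virtually transversely additive (Lemma \ref{L:codim one}). So the theorem of \cite{LPRT} is the last assertion of Theorem \ref{THM:A} in codimension one. We do not use it in the proof. Already in codimension one, the first assertion strengthens it to a finiteness theorem of de Franchis type.

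\subsection{Zariski dense dynamics}
A foliation of finite type has a \emph{structural algebra} $\g$. This is the finite dimensional Lie algebra of those infinitesimal symmetries which preserve all the rational differential invariants of $\F$. Dense orbits restrict it severely.

\begin{THM}\label{THM:B}
Let $\F$ be a foliation of finite type on a projective manifold $X$. If some $f\in\End(X,\F)$ has a Zariski dense orbit, then $\g$ is nilpotent. If moreover $\F$ has no non-constant rational first integral, then $[\g,[\g,\g]]=0$.
\end{THM}

The bound on the nilpotency class is attained in codimension two (\S\ref{SS:Heisenberg}).

\subsection{Flat connections}
Both theorems come from a statement about linear connections, with no restriction on the rank or on the singularities.

\begin{THM}\label{THM:C}
Let $E$ be a flat meromorphic connection on a projective manifold $X$. Let $\varphi_n:Y\rato X$ be a sequence of dominant rational maps such that the connections $\varphi_n^*E$ are birationally gauge equivalent to each other. After passing to a subsequence and lifting it to generically finite covers of $X$ and $Y$, there is a rational fibration $\tau:X\rato T$ such that
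\begin{enumerate}
\item $\tau\circ\varphi_n$ does not depend on $n$; and
\item on a very general fiber of $\tau$, the differential Galois group of $E$ is virtually nilpotent of class at most two.
\end{enumerate}
\end{THM}

The closest earlier results concern monodromy groups on varieties which are special in the sense of Campana. Cadorel, Deng and Yamanoi \cite{CDY} proved that these groups are virtually nilpotent, and Cao, Deng, Hacon and P\u{a}un \cite{CDHP} bounded the class by two; see also \cite{OAI}. Our treatment of regular singularities is a variant of these results, and uses the main theorem of \cite{CDY} for semisimple groups. For irregular connections the monodromy does not control the Galois group. There we build closed $1$-forms from $p$-curvatures, and use them to reduce the problem to translations on a commutative algebraic group.

\subsection{A conjecture}
It is conjectured in \cite{LPRT} that, in codimension one, no transverse structure needs to be assumed. The analogous statement in codimension two is false: \S\ref{SS:Hermite} gives a foliation with infinite transverse action and no Gauss--Manin symmetry. Hence the finite type hypothesis cannot simply be removed from Theorem \ref{THM:A}. That example has a rational first integral, which suggests the following.

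\begin{CONJ}
Theorem \ref{THM:A} holds for all foliations without non-constant rational first integrals, of finite type or not.
\end{CONJ}

This contains the conjecture of \cite{LPRT}. Neither of the two is proved here.

\subsection{Structure of the paper}
Section \ref{S:modules} collects the tools on linear connections. Section \ref{S:foliations} attaches such a connection to a foliation of finite type. Theorems \ref{THM:C}, \ref{THM:A} and \ref{THM:B} are proved in Sections \ref{S:free}, \ref{S:A} and \ref{S:B} respectively. Section \ref{S:examples} contains the three examples mentioned above.

\section{Differential modules}\label{S:modules}

\subsection{Galois groups and fibrations}
Let $K$ be the function field of a projective manifold $X$, or its algebraic closure. A \emph{differential module} $E$ over $K$ is a finite dimensional vector space with an integrable connection relative to $\C$. The subquotients of the tensor constructions on $E$ form a category $\langle E\rangle$, equivalent to the category of representations of the Galois group $G=\Gal(E)$.

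We use the following standard facts over $K=\C(X)$, see \cite{PS}. The monodromy group lies in $G$, and is Zariski dense in it when $E$ has regular singularities. Pull-back by a dominant map replaces $G$ by a subgroup of finite index, and is fully faithful if the general fiber is irreducible. The Galois group over $\Kb$ is the identity component $G^\circ$. If $E$ extends to a flat algebraic bundle on a Zariski open set, then so do all objects and morphisms of $\langle E\rangle$.

\begin{lemma}\label{L:fiber}
Let $k\supset\C$ be a subfield which is algebraically closed in $K$. There is a closed normal subgroup $G[k]\subset G$ with the following properties.
\begin{enumerate}
\item Up to extension of scalars, $G[k]$ is the Galois group of $E$ with respect to the derivations of $K/k$.
\item An object of $\langle E\rangle$ comes from a differential module over $k$ if and only if $G[k]$ acts trivially on it.
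\item If $k\subset K$ corresponds to a fibration $X\rato T$, then $G[k]$ is the Galois group of $E$ on a very general fiber.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P/K$ be a Picard--Vessiot extension for $E$, and let $P_0\subset P$ be the field of constants of the derivations of $K/k$. It is stable under $G$, so $G[k]=\Gal(P/KP_0)$ is normal. The extension $P/KP_0$ is also a Picard--Vessiot extension for the relative connection, with constants $P_0$ and with the same Picard--Vessiot ring. Galois groups commute with extension of constants, and (1) follows.

In particular, $G[k]$ acts trivially on an object exactly when that object is spanned by its relatively flat sections. These sections form a differential module over $k$, which gives (2).

By (2), the Galois group on a very general fiber lies in $G[k]$. Such a fiber, with its connection, is obtained from the geometric generic fiber through a field isomorphism $\overline k\simeq\C$. So the two groups have the same dimension and the same number of components, and they are equal.
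\end{proof}

By (2), the formation of $G[k]$ commutes with taking quotients of $G$. By (1), its identity component is unchanged when $K$ and $k$ are replaced by their algebraic closures.

\subsection{Modules of abelian type}
A differential module over $\Kb$ is of \emph{abelian type} if it is a direct summand of $\HdR(A/\Kb)$, with its Gauss--Manin connection, for some abelian variety $A$. Trivial modules are examples. These modules have regular singularities. By Deligne \cite[4.2.6 and 4.2.8]{De} they are semisimple, and their determinants have finite monodromy and so are trivial over $\Kb$. The class is stable under subquotients and, by means of a polarization, under duals.

\begin{lemma}\label{L:vector}
Let $E$ be a differential module over $\Kb$ and let $\kappa\subset\Kb$ be algebraically closed. If $N=G[\kappa]$ is a vector group, then every irreducible subquotient of the object $\Lie N$ of $\langle E\rangle$ is of abelian type.
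\end{lemma}
\begin{proof}
Since $G/N$ is affine, the torsor $G\to G/N$ is trivial. So for each linear form $\ell$ on $N$ there is $u\in\C[G]$ with $u(gn)=u(g)+\ell(n)$. Let $M$ be the span of the right translates of such functions, with $\ell$ running through a basis. Then $n\mapsto n-1$ embeds $N\simeq\Lie N$ equivariantly in $H=\Hom(M/M^N,M^N)$, and $N$ acts trivially on $H$. Thus $H$ comes from a module $H_\kappa$ over $\kappa$.

The module $M$ determines an extension of the trivial module by $H$. Its class in relative de Rham cohomology is flat, because it comes from an absolute class. It is therefore a morphism of differential modules
\[
c:H_\kappa^*\longrightarrow \HdR(\Kb/\kappa).
\]
The relative class vanishes in a quotient $H'$ of $H$ exactly when the induced extension by $H'$ is relatively trivial, that is, when $N$ maps to zero in $H'$. Hence $\ker c$ is the annihilator of $\Lie N$, and the image of $c$ is the dual of $\Lie N$.

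The target of $c$ is a direct limit of modules $\HdR(U/\kappa)$ with $U$ smooth over $\kappa$. By the residue sequence, each of them is an extension of a trivial module by $\HdR$ of the Albanese variety of a smooth compactification of $U$.
\end{proof}

\begin{cor}\label{C:aff}
If $G=\Aff(\C)$, then $G[k]^\circ$ is not the group of translations.
\end{cor}
\begin{proof}
The Lie algebra of the translations is a rank one module with Galois group $\C^*$, so it is not of abelian type.
\end{proof}

\subsection{Spectral forms}
The next construction transfers the characteristic polynomial of the $p$-curvature \cite{LP,Ko} to characteristic zero. It plays the role of the Lagrangian covers in Mochizuki's work \cite{Moc}.

\begin{lemma}\label{L:spectral}
To each differential module $E$ of rank $r$ over $K=\C(X)$ one can attach an unordered $r$-tuple of closed forms $\lambda_1,\dots,\lambda_r\in\Omega^1_{\Kb/\C}$, compatibly with dominant pull-backs, so that the following holds. Suppose that on a Zariski open set $U$ the module $E$ is a flat bundle and the $\lambda_i$ are regular forms. If they all pull back to zero on a smooth subvariety $F\subset U$, then $E|_F$ has regular singularities.
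\end{lemma}
\begin{proof}
Fix once and for all a non-principal ultrafilter on the set of primes, and an isomorphism of $\C$ with the ultraproduct of the fields $\overline{\mathbb F}_p$. Every finitely generated subring of $\C$ then maps to $\overline{\mathbb F}_p$ for almost all $p$ in the sense of the ultrafilter. A non-zero element has non-zero image for almost all $p$. So any finite collection of algebraic objects has reductions for almost all $p$.

Work on an affine open set $U$ with \'etale coordinates $x_j$, on which $E$ is free. The $p$-curvature $\psi(v)=\nabla_v^p-\nabla_{v^p}$ is $p$-linear in $v$, and the endomorphisms $\psi_j=\nabla_{\partial_j}^p$ are flat and commute \cite[\S5]{Katz}. The coefficients of $\det(t-\sum v_j\psi_j)$ are thus killed by all derivations, so they are $p$-th powers. Taking their roots gives a homogeneous polynomial $\chi_p$ of degree $r$ with
\[
\chi_p(t,v)^p=\det\bigl(t^p-\psi(v)\bigr).
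\]
Let $D$ be the boundary divisor of a smooth compactification $\overline U$. Each $\nabla_{\partial_j}$ increases pole orders along $D$ by at most a constant $c$ independent of $p$. So the coefficients of $\chi_p$ lie in the reduction of the finite dimensional space $H^0(\overline U,\mathcal O(rcD))$. The $\chi_p$ therefore define a monic polynomial $\chi_E\in(\operatorname{Sym}\Omega^1_U)[t]$ over $\C$. Like the $p$-curvature, it is intrinsic and commutes with pull-back by any morphism of smooth varieties.

As the $\psi_j$ commute, $\chi_p$ is a product of linear forms over an algebraic closure. This condition is given by polynomial equations over $\Z$ in the coefficients. Hence $\chi_E=\prod(t-\lambda_i)$ with $\lambda_i\in\Omega^1_{\Kb/\C}$.

Pass to an \'etale open set on which the $\lambda_i$ are regular. Up to Frobenius twist, the graphs of their reductions make up the $p$-support of $E$. Bitoun \cite{Bi} proved that the $p$-support of a holonomic module is Lagrangian at all closed points of a dense open subset of the spectrum of a finitely generated ring of definition. So $d\lambda_i$ vanishes modulo almost all $p$, and $d\lambda_i=0$.

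For the last assertion it suffices to show that $\chi_E\ne t^r$ when $E$ is an irregular module on a curve. By \cite[11.9]{Katz}, after a ramified cover there is a basis in which $\nabla_{z\partial_z}=z\partial_z+z^{-m}B(z)$, with $m\geq1$, $B$ regular and $B(0)$ not nilpotent. Then $\psi(z\partial_z)=z^{-mp}(B(0)^p+O(z))$, which for almost all $p$ is not nilpotent.
\end{proof}

\section{Foliations of finite type}\label{S:foliations}

\subsection{Differential invariants}\label{SS:finite type}
Let $\F$ be a foliation of codimension $q$ on $X$, and set $K=\C(X)$. Over the smooth locus of $\F$, let $R_k$ be the principal bundle of \emph{transverse $k$-frames}. Its points are the $k$-jets of submersions $(X,x)\to(\C^q,0)$ constant on the leaves. Locally, $R_k$ is the product of a plaque with the frame bundle $R_k(\Sigma)$ of a transversal $\Sigma$. The plaques define an algebraic foliation $\F_k$ on $R_k$.

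A \emph{differential invariant} of order $k$ is a rational first integral of $\F_k$. The level sets of these invariants define the smallest algebraically integrable foliation $\mathcal H_k$ containing $\F_k$.

\begin{dfn}
The foliation $\F$ is of \emph{finite type} if the numbers $d_k=\dim\mathcal H_k-\dim\F$ are bounded. Its \emph{structural algebra} $\g$ consists of the germs of infinitesimal symmetries, at a general point, whose natural lifts to the $R_k$ annihilate all differential invariants.
\end{dfn}

Suppose that $\F$ is transversely homogeneous. By this we mean that it is defined by local submersions $x\mapsto g(x)H\in G/H$, where $H\subset G$ are algebraic groups and $g^{-1}dg$ is a given rational form. The jets of $g(x_0)^{-1}g$ at $x_0$ depend rationally on $x_0$. So the $G$-invariant rational functions on $R_k(G/H)$ pull back to differential invariants, and $d_k\leq\dim G$ by Rosenlicht's theorem. This covers the transversely projective foliations of \cite{LPRT}. Similarly, if $\F$ has a rational transverse affine connection, comparing a frame with geodesic coordinates gives $d_k\le q+q^2$.

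\subsection{The structural module}
The following module is an algebraic form of Molino's commuting sheaf \cite{Mol}; compare also \cite{Mal,BC}.

\begin{prop}\label{P:V}
If $\F$ is of finite type, there are a differential module $V_\F$ over $K$, with a flat Lie bracket, and a $K$-linear map $V_\F\to N_\F\otimes K$ which identifies the local flat sections with $\g$. If $\varphi$ is dominant then $\varphi^*\F$ is of finite type, and $V_{\varphi^*\F}=\varphi^*V_\F$ compatibly with these data.
\end{prop}
\begin{proof}
Let $J_k$ be the bundle of $k$-jets of infinitesimal symmetries. Evaluating lifts at a frame identifies the pull-back of $J_k$ to $R_k$ with $N_{\F_k}$. Since $\mathcal H_k$ is invariant under the structure group, $T_{\mathcal H_k}/T_{\F_k}$ is the pull-back of a generically defined subbundle $V_k\subset J_k$ of rank $d_k$.

An invariant of order $k$ is also one of order $k+1$, so $V_{k+1}$ maps to $V_k$. This map is onto, because the projection of $\mathcal H_{k+1}$ to $R_k$ is algebraically integrable and contains $\F_k$. It is therefore an isomorphism for all large $k$.

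Total derivatives of differential invariants are differential invariants. Consequently, if the $(k+m)$-jet of $\xi$ at a general point lies in $V_{k+m}$, then the section $j^k\xi$ is tangent to $V_k$ to order $m$ at that point. For large $k$, the case $m=1$ gives a connection $V_k\simeq V_{k+1}\to J^1V_k$, and the case $m=2$ shows that its curvature vanishes. Its flat sections are the jets $j^k\xi$ such that $j^{k+1}\xi$ is a section of $V_{k+1}$. These connections are compatible as $k$ grows, so the flat sections are exactly the jets of elements of $\g$. We set $V_\F=V_k$. The bracket is induced by $J_{k+1}\times J_{k+1}\to J_k$.

The frame bundles of $\varphi^*\F$, with their foliations, are generically the pull-backs of those of $\F$. A differential invariant of $\varphi^*\F$ is locally constant on the fibers of the map to $R_k$, hence algebraic over $\C(R_k)$. The coefficients of its minimal polynomial are differential invariants of $\F$. So the $\mathcal H_k$ are compatible with pull-back, which gives the last assertion.
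\end{proof}

\begin{lemma}\label{L:ad}
Let $M$ be a differential module which is a rational subbundle of $J_k$, or of the bundle of $k$-jets of local first integrals. Assume that its flat sections are the jets of the elements of a $\g$-stable space of symmetries, or of first integrals. Then the image of $\g$ in the endomorphisms of this space lies in $\Lie\Gal(M)$. In particular, $\ad\g\subset\Lie\Gal(V_\F)$.
\end{lemma}
\begin{proof}
By Chevalley's theorem, $\Gal(M)$ is the stabilizer of the space of flat sections of a submodule $M_1$ of a direct sum of tensor powers of $M$. Thus $M_1$ is a subbundle of a natural bundle, which has a tautological trivialization over $R_{k+1}$. It is spanned by sections constant along the leaves, so the ratios of its Pl\"ucker coordinates in this trivialization are differential invariants. The local flows of $\g$ therefore preserve $M_1$. They also preserve flatness of sections, so they preserve the flat sections of $M_1$.
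\end{proof}

\subsection{Algebraic symmetries}
Let $\h$ be the kernel of $V_\F\to N_\F\otimes K$. Its fiber at a general point $x$ is the isotropy algebra $\h_x\subset\g$. Set
\[
T'=\{v\in T_X\otimes K\mid \nabla_v\h\subset\h\}.
\]
This is the kernel of the differential of $x\mapsto\h_x$, and it contains $T_\F\otimes K$.

\begin{lemma}\label{L:isotropy}
If $T'\ne T_\F\otimes K$, then $\F$ has a non-zero algebraic symmetry.
\end{lemma}
\begin{proof}
Let $W\subset N_\F$ be the image of $T'$. On a transversal, an element $\xi\in\h_x$ vanishes along the whole fiber of $y\mapsto\h_y$ through $x$. So its flow acts trivially on $W_x$.

Fix a large $k$. A frame $r\in R_k$ over $x$ gives an isomorphism $r:\C^q\to N_{\F,x}$. The subspace $r^{-1}(W_x)$ is constant along $\F_k$. It therefore contains a non-zero vector $w(r)$ whose coordinates are differential invariants. Put $s(r)=r(w(r))\in W_x$.

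A vertical tangent vector at a general $r$ which kills all invariants of order $k$ is the value of the lift of some $\xi\in\h_x$. The flow of $\xi$ preserves $w$ and is trivial on $W_x$, so this vector kills $s$. Hence the coordinates of $s$, in a rational basis of $N_\F$, are algebraic over the field generated by $K$ and the invariants.

Choose invariants $u=(u_1,\dots,u_m)$ forming a transcendence basis of that field over $K$, and write $s=s(x,u)$. Both $s$ and $u$ are constant along $\F_k$. So for general $c\in\C^m$, the section $s(\cdot,c)$ is a non-zero algebraic symmetry.
\end{proof}

\subsection{Codimension one}
A Gauss--Manin symmetry amounts to a non-zero linear map $W\to N_\F\otimes\Kb$, with $W$ of abelian type, which sends flat sections to commuting symmetries. A non-zero algebraic symmetry is the case where $W$ is trivial of rank one.

\begin{lemma}\label{L:codim one}
A codimension one foliation has a Gauss--Manin symmetry if and only if it is virtually transversely additive.
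\end{lemma}
\begin{proof}
The flat sections of $W$ which map to zero form a local subsystem. Since $W$ is regular they span a submodule, and we may divide by it. Commuting vector fields on a disc are proportional over $\C$. So $W$ now has rank one and is trivial, and we get an algebraic symmetry $v\ne0$. If $\omega$ defines $\F$, then $\omega/\omega(v)$ is closed. Conversely, the section of $N_\F$ dual to a closed defining form is a symmetry.
\end{proof}

\section{Sequences of dominant maps}\label{S:free}

\subsection{Results used in the proof of Theorem \ref{THM:C}}
A rational map $U\rato W$ is \emph{strictly rational} if it becomes a morphism after a proper birational modification of $U$. We rely on three results about complex quasi-projective varieties.

\begin{thm}[Tsushima \cite{Ts}]\label{T:Ts}
There are only finitely many dominant strictly rational maps from a given variety to a given variety of log general type.
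\end{thm}

\begin{thm}[{Kawamata \cite[Theorems 26 and 27]{Kaw}}]\label{T:Kaw}
Let $Z\to A$ be a finite morphism from a normal variety to a semi-abelian variety. Either $Z$ is \'etale over a translate of a semi-abelian subvariety, or a finite \'etale cover of $Z$ has a dominant morphism to a positive dimensional variety of log general type.
\end{thm}

\begin{thm}[{Cadorel--Deng--Yamanoi \cite[Corollary B]{CDY}}]\label{T:CDY}
Let $U$ be smooth. If $\pi_1(U)$ has a Zariski dense representation in a semisimple group of positive dimension, then a finite \'etale cover of $U$ has a dominant strictly rational map to a positive dimensional variety of log general type.
\end{thm}

To apply them we need models with non-trivial monodromy at infinity, of the kind used by Brunebarbe \cite{Br}.

\begin{lemma}\label{L:model}
Let $\rho$ be a local system with torsion-free monodromy group on a smooth quasi-projective variety. There is a smooth quasi-projective birational model $U$, on which $\rho$ is defined, with the following property. If $Y_0$ is smooth, $\varphi:Y_0\rato U$ is dominant and $\varphi^*\rho$ extends to $Y_0$, then $\varphi$ is strictly rational.
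\end{lemma}
\begin{proof}
Take a simple normal crossing compactification and its cone complex. On each cone $\R_{\ge0}^s$ the local monodromy is a homomorphism from $\Z^s$, with saturated kernel. The span of this kernel cuts out a rational polyhedral subcone, and these subcones are compatible with faces. Choose a regular projective subdivision in which all of them are unions of cones \cite{KKMS}, and let $\overline U$ be the resulting modification. Let $U$ be the complement of those boundary components which have non-trivial local monodromy.

Consider a non-empty set of components of $\overline U-U$ through a common point. The cone they span is not contained in one of the subcones, so its relative interior misses them. Thus every product of positive powers of their local monodromies is non-trivial.

Now resolve $Y_0\rato\overline U$ by a proper modification $Y_1\to Y_0$. If a point of $Y_1$ were mapped to $\overline U-U$, the boundary of a general small disc centered at it would have non-trivial monodromy. This is impossible, since the loop is contractible in $Y_0$.
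\end{proof}

\subsection{Free sequences}
Let $\varphi_n:Y\rato X$ be dominant, and write $K=\C(X)$ and $L=\C(Y)$.

\begin{dfn}
The sequence $(\varphi_n)$ is \emph{free} if, for all extensions $\sigma_n:\Kb\to\Lb$ of the embeddings $\varphi_n^*$ and all $u\in\Kb-\C$, the sequence $\sigma_n(u)$ takes no value infinitely often.
\end{dfn}

Subsequences of a free sequence are free, and so are its lifts to generically finite covers of $X$ and $Y$.

\begin{prop}\label{P:monodromy}
Let $(\varphi_n)$ be free. Let $\rho$ be a local system on a Zariski open subset of $X$ such that all the $\varphi_n^*\rho$ extend to one Zariski open set $Y_0\subset Y$. Let $G$ be the identity component of the Zariski closure of its monodromy. Then $G$ is nilpotent of class at most two. Moreover, for the regular differential module over $\Kb$ attached to $\rho$, there is an algebraically closed $\kappa\subset\Kb$ with $G[\kappa]=[G,G]$.
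\end{prop}
\begin{proof}
By Selberg's lemma, on some finite cover the monodromy group is torsion-free and has connected Zariski closure. The pull-backs of this cover extend to \'etale covers of $Y_0$ of bounded degree. There are finitely many of those, so all the $\varphi_n$ lift to a single finite \'etale cover of $Y_0$. By Lemma \ref{L:model} we may then assume that $\rho$ is defined on a smooth $U$ and that the maps $\varphi_n:Y_0\rato U$ are strictly rational.

Any finite \'etale cover of $U$ now pulls back to \'etale covers of $Y_0$, and the same lifting argument applies to it. Freeness and Theorem \ref{T:Ts} give:
\begin{itemize}
\item[($\dagger$)] no finite \'etale cover of $U$ has a dominant strictly rational map to a positive dimensional variety of log general type.
\end{itemize}
By Theorem \ref{T:CDY}, the group $G$ is solvable.

Let $\alpha:U\to A$ be the quasi-Albanese morphism. Factor it as $U\to Z\to A$, where $Z$ is normal and finite over $A$, and $U\to Z$ is dominant with irreducible general fiber $F$. Consider any linear representation of $\pi_1(U)$ with connected Zariski closure $M$. The Zariski closure $M_F$ of the image of $\pi_1(F)$ is normal in $M$. We claim that
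\begin{equation}\label{E:commutator}
M_F^\circ=[M,M].
\end{equation}
The image of $\pi_1(F)$ in $H_1(U,\Z)$ is finite, since $\alpha$ contracts $F$. This gives $M_F^\circ\subset[M,M]$.

Conversely, let $Q$ be a finite quotient of $\pi_1(U)$ which kills $\pi_1(F)$. Let $U_Q\to U$ be the associated cover, and factor $U_Q\to Z_Q\to A$ as above. The cover is trivial over $F$, so $Z_Q\to Z$ is Galois with group $Q$. \'Etale covers of $Z_Q$ pull back to \'etale covers of $U$. By ($\dagger$) and Theorem \ref{T:Kaw}, $Z_Q$ is \'etale over a translate of a semi-abelian subvariety, and so $Q$ is abelian. The image of $\pi_1(U)$ in $M/M_F$ is a finitely generated linear group, hence residually finite. It is therefore abelian, which proves \eqref{E:commutator}. The last assertion of the proposition follows, with $\kappa$ the algebraic closure of $\C(Z)$.

A connected solvable group which is not nilpotent has $\Aff(\C)$ as a quotient: use a non-trivial weight of a maximal torus on the abelianized unipotent radical. For this quotient, \eqref{E:commutator} contradicts Corollary \ref{C:aff}. Hence $G$ is the product of a torus and a unipotent group.

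Finally, let $\fm$ be the Malcev Lie algebra of $\pi_1(U)$, based at a point of $F$, modulo the fourth term of its lower central series. By \eqref{E:commutator}, the Malcev algebra of $\pi_1(F)$ maps onto $[\fm,\fm]$, which is abelian. We get a surjection $H_1(F,\mathbb Q)\to[\fm,\fm]$. Malcev algebras of pointed smooth varieties carry functorial mixed Hodge structures compatible with the bracket \cite{Ha}, and $H_1$ of a smooth variety has weights $-1$ and $-2$. So $[\fm,\fm]$ has weights $\ge-2$, whereas $[\fm,[\fm,\fm]]$ has weights $\le-3$. The latter must vanish. Hence every Zariski dense unipotent representation of $\pi_1(U)$ has class at most two.
\end{proof}

\subsection{Irregular singularities}

\begin{prop}\label{P:free}
Let $(\varphi_n)$ be free, and let $E$ be a differential module over $K$ such that all the $\varphi_n^*E$ are isomorphic to one module $E'$. Then $\Gal(E)^\circ$ is nilpotent of class at most two.
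\end{prop}
\begin{proof}
Any extension of $\varphi_n^*$ to $\Kb$ takes the spectral forms $\lambda_i$ of $E$ to those of $E'$. So the $\varphi_n$ lift to the smallest covers on which these forms are rational. They lift further to the smallest covers on which the two Galois groups are connected. After passing to a subsequence, we may thus assume that $G=\Gal(E)$ is connected, that the $\lambda_i$ are closed rational forms on $X$, and that $\varphi_n^*\lambda_i$ is independent of $n$.

\smallskip
\emph{Step 1: a commutative group.}
The $\lambda_i$ are pull-backs of invariant forms under a rational map $\alpha:X\rato A$ to a connected commutative algebraic group. Indeed, let $U$ be an open set on which they are regular. Its quasi-Albanese morphism lifts rationally to the universal vector extension, whose invariant forms represent all of $\HdR(U)$. Exact forms come from additional additive factors.

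We may assume that $\alpha(X)$ contains $0$ and generates $A$. After taking a quotient, we may also assume that there is no non-trivial connected algebraic subgroup on which all the $\lambda_i$ vanish.

Put $\alpha_n=\alpha\circ\varphi_n$. The $\lambda_i$ vanish on the image of $\alpha_n-\alpha_1$. Invariant forms are additive, so they also vanish on the connected subgroup generated by differences of points of this image. Therefore
\[
\alpha_n=\alpha_1+a_n,\qquad a_n\in A.
\]
Freeness, applied to the maps $X\rato A/B$, shows that
\begin{itemize}
\item[($*$)] no coset of a proper closed subgroup $B\subset A$ contains $a_n$ for infinitely many $n$.
\end{itemize}
In particular, a non-empty proper closed subvariety of $A$ has infinitely many distinct translates by the $-a_n$. The closure of $\alpha(X)$ is invariant under all the $a_n$, so $\alpha$ is dominant.

Let $Z\to A$ and $Z'\to A$ be the finite parts of the Stein factorizations of $\alpha$ and $\alpha_1$. The map $\varphi_n$ induces a finite map $Z'\to Z$ over the translation by $a_n$. If $Z$ is branched along a prime divisor $\Delta\subset A$, then $Z'$ is branched along every $\Delta-a_n$, contrary to ($*$). By purity, $Z\to A$ is \'etale, so it is an isogeny of commutative groups. Replacing $A$ by $Z$ preserves all of the above, and $\alpha$ now has irreducible general fiber.

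\smallskip
\emph{Step 2: descent to $A$.}
By Lemma \ref{L:spectral}, $E$ has regular singularities on the general fiber of $\alpha$. So $N=G[\C(A)]$ lies in the Zariski closure of the monodromy of $E$. It is virtually nilpotent by Proposition \ref{P:monodromy}.

Suppose that $G$ is not nilpotent. Then it has a quotient $G_1$ which is either simple and adjoint, or equal to $\Aff(\C)$. The image of $N$ in $G_1$ is normal and virtually nilpotent. It is therefore finite; in the affine case this uses Corollary \ref{C:aff}. As $G_1$ is connected with trivial center, the image is trivial.

Let $M$ be the adjoint representation of $G_1$ in the simple case, and its standard two dimensional representation in the affine case. By Lemma \ref{L:fiber}, $M=\alpha^*M_A$ for a module $M_A$ over $\C(A)$ with Galois group $G_1$.

We claim that $M_A$ extends to a flat bundle on $A$. Let $Y_0\subset Y$ be an open set on which $E'$ is a flat bundle and $\alpha_1$ is a smooth morphism. Given a prime divisor $\Delta\subset A$, property ($*$) provides $n$ such that $\Delta$ meets the open set $\alpha_n(Y_0)$. The module $\alpha_n^*M_A$ belongs to $\langle E'\rangle$, so it is a flat bundle on $Y_0$. Using a local section of $\alpha_n$, we find a meromorphic basis of flat sections of $M_A$ near a general point of $\Delta$. Thus $M_A$ extends across every divisor. Its reflexive extension to $A$ carries a connection, and is therefore locally free.

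\smallskip
\emph{Step 3: invariance under translations.}
Let $S=M_A$ in the simple case. In the affine case, let $S$ be the non-trivial rank one module in the non-split sequence
\begin{equation}\label{E:ext}
0\to S\to M_A\to\mathcal O_A\to0 .
\end{equation}
In both cases $S$ is irreducible with connected Galois group. Write $t_a$ for the translation by $a$. The modules $\alpha_1^*t_{a_n}^*S$ are irreducible constituents of one tensor construction on $E'$, so after passing to a subsequence they are isomorphic. Then the $t_{a_n}^*S$ become isomorphic over the finite extension $\C(Z')$. By restriction of scalars they are constituents of one module over $\C(A)$. After passing to a further subsequence they are isomorphic. By ($*$), the group $\{a\mid t_a^*S\simeq S\}$ is Zariski dense in $A$.

Let $\mu,p_1,p_2:A\times A\to A$ be the sum and the projections. The direct image of the flat bundle $\Hom(p_1^*S,\mu^*S)$ under $p_2$ is holonomic and satisfies base change \cite[Theorems 3.2.3 and 1.7.3]{HTT}. So its relatively flat sections form a module $S'$ over $\C(A)$ whose fiber at a general point $a$ is $\Hom(S,t_a^*S)$. By the density just proved and Schur's lemma, $S'$ has rank one.

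The evaluation map $p_1^*S\otimes p_2^*S'\to\mu^*S$ is an isomorphism, since $\mu^*S$ is irreducible. Restricting it to $\{x\}\times A$ for general $x$ shows that $t_x^*S$ is a direct sum of copies of $S'$. Hence $S$ has rank one, which excludes the simple case.

In the affine case $S'\simeq t_x^*S$ is a flat bundle on $A$, so the isomorphism extends to $A\times A$. Restriction to $\{0\}\times A$ gives $\mu^*S\simeq S\boxtimes S$. We now argue as in \cite[\S8]{Mu}. Since $S$ has no non-zero flat section, the K\"unneth formula gives $\HdR(A\times A,\mu^*S)=0$. Since $\mu$ has a section, $\HdR(A,S)=0$. So \eqref{E:ext} splits, a contradiction.

\smallskip
We have shown that $G$ is the product of a torus and a unipotent group. Modules with unipotent Galois group are iterated extensions of trivial ones, hence regular. So the monodromy of $E$ projects to a Zariski dense subgroup of the unipotent factor. Proposition \ref{P:monodromy} bounds its class by two.
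\end{proof}

\subsection{Proof of Theorem \ref{THM:C}}
We prove a slightly more precise statement.

\begin{prop}\label{P:relative}
Assume that the modules $\varphi_n^*E$ are isomorphic, and let $G$ be the Galois group of $E$ over $\Kb$. After passing to a subsequence, there are extensions $\sigma_n:\Kb\to\Lb$ of the $\varphi_n^*$, and an algebraically closed field $\kappa\subset\Kb$ on which they agree, such that $N=G[\kappa]$ is nilpotent of class at most two. If $N$ is unipotent and non-trivial, then $G[\kappa']$ is a non-zero vector group for some algebraically closed $\kappa'\subset\Kb$.
\end{prop}
\begin{proof}
Suppose first that some extensions $\sigma_n$ agree on a subfield $k\subset\Kb$ finitely generated over $\C$. After passing to a subsequence they agree on the algebraic closure $k_1$ of $k$ in $Kk$. Since $Kk$ and $\overline k$ are linearly disjoint over $k_1$, we can modify the $\sigma_n$, without changing them on $Kk$, so that they agree on $\overline k$.

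Now choose the subsequence, the $\sigma_n$ and $\kappa$ so that the transcendence degree of $\kappa$ is maximal. Identify $\kappa$ with its image in $\Lb$. By the previous paragraph, the embeddings $K\kappa\to L\kappa$ form a free sequence over the ground field $\kappa$. This field is abstractly isomorphic to $\C$. So Proposition \ref{P:free} applies to $E$ with its connection relative to $\kappa$, and Lemma \ref{L:fiber}(1) gives the first assertion.

Suppose that $N$ is unipotent and non-trivial. If it is abelian, take $\kappa'=\kappa$. Otherwise, the relative module is regular, and Proposition \ref{P:monodromy} over $\kappa$ provides $\kappa'$ such that $G[\kappa']$ is isomorphic to $[N,N]$. This is a non-zero vector group.
\end{proof}

To deduce Theorem \ref{THM:C}, choose a finitely generated $k$ which is algebraically closed in $Kk$ and satisfies $\overline k=\kappa$. Replace $X$ and $Y$ by models of $Kk$ and $Lk$, let $T$ be a model of $k$, and apply Lemma \ref{L:fiber}(3). \qed

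\section{Proof of Theorem \ref{THM:A}}\label{S:A}
Let $\varphi_n:Y\rato X$ be dominant maps with $\varphi_n^*\F=\G$, such that the maps $\pi\circ\varphi_n$ are pairwise distinct. We must construct a Gauss--Manin symmetry. By Lemma \ref{L:isotropy} we may assume that
\begin{equation}\label{E:immersion}
T'=T_\F\otimes K .
\end{equation}
Let $V=V_\F\otimes\Kb$ and $G=\Gal(V)$. The connected group $G$ acts faithfully on $\g$ by Lie algebra automorphisms.

\subsection{Rigidity of the structural module}
The flow of a central element of $\g$ preserves the map $x\mapsto\h_x$. By \eqref{E:immersion}, the center of $\g$ is trivial.

Let $\theta$ be an automorphism of $\g$ which commutes with $G$. By Lemma \ref{L:ad} it commutes with $\ad\g$, so
\[
[\theta\xi,\theta\eta]=\theta[\xi,\eta]=[\xi,\theta\eta]\qquad\text{for all }\xi,\eta\in\g .
\]
Thus $\theta\xi-\xi$ is central, and $\theta$ is the identity. It follows that $G$ has trivial center. It also follows that $V_\G\otimes\Lb$, which is a pull-back of $V$ with the same Galois group, has no flat Lie algebra automorphism other than the identity.

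By Proposition \ref{P:V}, $\varphi_n^*V_\F=V_\G$ for all $n$. Let $\sigma_n$, $\kappa$ and $N=G[\kappa]$ be given by Proposition \ref{P:relative}.

\subsection{The group $N$ is not trivial}
Suppose that $N=1$. Then $V=\Kb\otimes_\kappa V_\kappa$, where $V_\kappa$ is the Lie algebra of relatively flat sections. As the $\sigma_n$ agree on $\kappa$, they induce flat Lie algebra isomorphisms
\[
\Lb\otimes_\kappa V_\kappa\longrightarrow V_\G\otimes\Lb
\]
with a common source. By the previous subsection these isomorphisms coincide. The $n$-th one takes $\sigma_n(\h)$ to the kernel of $V_\G\otimes\Lb\to N_\G\otimes\Lb$. So the $\sigma_n$ agree on the field $\kappa_1$ generated over $\kappa$ by the ratios of the Pl\"ucker coordinates of $\h$ in a basis of $V_\kappa$.

Every derivation of $\Kb/\kappa_1$ preserves $\h$, and is tangent to $\F$ by \eqref{E:immersion}. The level sets of $\kappa_1$ therefore project to algebraic subvarieties tangent to $\F$ through the general point of $X$. These are contracted by $\pi$, so $\C(X^{\mathrm{tr}})$ is algebraic over $\kappa_1$. The $\sigma_n$ then have only finitely many restrictions to $\C(X^{\mathrm{tr}})$, contrary to the choice of the $\varphi_n$.

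\subsection{Construction of the symmetry}
The group $N$ is connected, nilpotent and normal in $G$. Its maximal torus is normal in $G$, hence central, hence trivial. So $N$ is unipotent, and Proposition \ref{P:relative} gives $\kappa'$ such that $G[\kappa']$ is a non-zero vector group. Its Lie algebra $\fn$ is an abelian ideal of $\Lie G$, and it acts on $\g$ by derivations.

The span $I$ of $\fn\cdot\g$ is a non-zero $G$-stable subspace of $\g$. For $\delta\in\fn$ and $\xi\in\g$, Lemma \ref{L:ad} gives
\[
\ad(\delta\xi)=[\delta,\ad\xi]\in\fn .
\]
As $\ad$ is injective, it embeds $I$ equivariantly in $\fn$, and the elements of $I$ commute with each other. Let $W\subset V$ correspond to an irreducible subrepresentation of $I$. It is of abelian type by Lemma \ref{L:vector}. The map $W\to N_\F\otimes\Kb$ is injective on flat sections, and it is the required Gauss--Manin symmetry.

Finally, two endomorphisms with the same composition with $\pi$ send a general point to the same leaf. This gives the assertion on $\End(X,\F)$. \qed

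\begin{rem}
The proof gives a simple sufficient condition: the conclusion of Theorem \ref{THM:A} holds whenever $x\mapsto\h_x$ is an immersion on a general transversal and $\g$ has no non-zero abelian ideal. Indeed, $I$ is an ideal by Lemma \ref{L:ad}. For example, this covers the transversely projective foliations of codimension $q$ with $\g=\mathfrak{sl}_{q+1}$.
\end{rem}

\section{Proof of Theorem \ref{THM:B}}\label{S:B}
The sequence of iterates $(f^n)$ is free. Indeed, suppose that $\sigma_n(u)=\sigma_m(u)$ with $n<m$. The automorphism $\sigma_n^{-1}\sigma_m$ of $\Kb$ extends $(f^{m-n})^*$ and fixes $u$. It therefore fixes the minimal polynomial of $u$ over $K$. Since $f$ has a Zariski dense orbit, the coefficients of this polynomial are constant, and $u\in\C$.

By Proposition \ref{P:free}, $\Gal(V_\F)^\circ$ is nilpotent. By Lemma \ref{L:ad} so is $\ad\g$, and hence so is $\g$.

Assume now that $\F$ has no non-constant rational first integral. Then $V_0=N_\F$ in the proof of Proposition \ref{P:V}, so $\g$ is transitive on a general transversal $\Sigma$. Let $P_m$ be the space of local first integrals of $\F$ killed by all products of $m+1$ elements of $\g$. It is stable under $\g$, and by transitivity its elements are determined by their $m$-jets.

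In a rational basis of $V_\F$, the coordinates of the elements of $\g$ satisfy a linear system with rational coefficients. So $\xi_1\cdots\xi_{m+1}u$ is a multilinear form in the coordinates of the $\xi_i$, whose coefficients are rational differential operators applied to $u$. Thus $P_m$ is defined by linear differential equations with rational coefficients. It is the space of flat sections of a differential module $E_m$ inside the bundle of $m$-jets of first integrals. The construction is canonical, so $f^*E_m\simeq E_m$.

Since $\g$ is nilpotent and transitive, $\Sigma$ is locally a homogeneous space of the unipotent group with Lie algebra $\g$. This space is affine, and each regular function on it lies in some $P_m$. Hence $\g$ acts faithfully on $P_m$ for large $m$. By Lemma \ref{L:ad} it embeds in $\Lie\Gal(E_m)$, which has class at most two by Proposition \ref{P:free}. \qed

\section{Examples in codimension two}\label{S:examples}

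\subsection{Abelian varieties are needed}\label{SS:Picard}
Take a non-isotrivial family of elliptic curves over a curve $B$, with monodromy group $\Gamma\subset\SL_2(\Z)$. Let $X$ be a projective model of its universal vector extension. The fibers of this extension are the groups $H_1(\cdot,\C)/H_1(\cdot,\Z)\simeq\C^2/\Z^2$. The Gauss--Manin connection defines an algebraic foliation by curves $\F$ on $X$, the one behind Picard's solutions of the sixth Painlev\'e equation. It is transversely homogeneous under $\SL_2(\C)\ltimes\C^2$.

The general leaves correspond to orbits of $\Gamma\ltimes\Z^2$ in $\C^2$. So multiplication by $2$ preserves $\F$ and has infinite transverse action.

Along the leaves, $N_\F$ is the pull-back of the Gauss--Manin system. The torsion multisections are algebraic leaves, and their union is Zariski dense because the universal extension does not split, even up to isogeny. A non-zero algebraic symmetry would restrict, on a general one, to a non-zero flat section over a finite cover of $B$. There is no such section, since $\Gamma$ is Zariski dense in $\SL_2(\C)$.

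\subsection{Class two occurs}\label{SS:Heisenberg}
Let $C$ be an elliptic curve with Weierstrass functions $\sigma,\zeta,\wp$, and let $a$ be a real irrational number. On $C^2\times(\C^*)^3$, with coordinates $z_1,z_2,t_1,t_2,t_3$, set $z_3=z_1+z_2$ and $\ell_j=\log(t_j\sigma(z_j))$. Put
\[
z=z_1+az_2,\qquad p=\zeta(z_1)+a\zeta(z_2),\qquad s=(1-a)\ell_1+(a^2-a)\ell_2+a\ell_3 .
\]
The forms $dz$, $dp$ and
\[
ds-p\,dz=(1-a)\frac{dt_1}{t_1}+(a^2-a)\frac{dt_2}{t_2}+a\frac{dt_3}{t_3}+a\bigl(\zeta(z_3)-\zeta(z_1)-\zeta(z_2)\bigr)dz_3
\]
are rational. So the level sets of $(z,s)$ define a foliation $\F$, transversely homogeneous under the Heisenberg group of maps $(z,s)\mapsto(z+\omega,s+\eta z+c)$.

The rational map $f(z_j,t_j)=(2z_j,-t_j^4/\wp'(z_j))$ sends $\ell_j$ to $4\ell_j$, so it preserves $\F$. Over a general point of odd order of $C^2$, an iterate of $f$ acts on the fiber by $t_j\mapsto c_jt_j^{4^m}$. Hence the repelling periodic points are Zariski dense, and every invariant rational function is constant. By \cite[Theorem 4.1]{AC}, $f$ has a Zariski dense orbit.

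Let $\Lambda\subset\C^2$ be the lattice of pairs (period, quasi-period) of $C$. By Legendre's relation, the conditions $(\omega,\eta)\in\Lambda\otimes\R$ and $c\in\omega\eta/2+i\R$ define a real form of the Heisenberg group. The monodromy of $(z,s)$ lies in this real form, and is dense in it because $a$ is irrational. The map $(z,s)$ is linear in the coordinates $(z_1,z_2,\ell_1,\ell_2,\ell_3)\in\C^5$. So a differential invariant of $\F$ is a meromorphic function on $R_k(\C^2)$ invariant under the monodromy, hence under the whole complex group. Therefore $\F$ has no non-constant rational first integral, and $\g$ contains the Heisenberg algebra.

\subsection{Finite type is needed}\label{SS:Hermite}
On $\C^3$, with coordinates $(a,z,y)$, let $\F$ be generated by
\[
\delta=\partial_z+(y^2+zy+a)\partial_y .
\]
This is the Riccati equation for $y=-u'/u$, where $u''-zu'+au=0$. The birational map $(a,z,y)\mapsto(a-1,z,-z-a/y)$ preserves $\F$ and has infinite transverse action. We show that $\F$ has no Gauss--Manin symmetry.

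For $a\notin\Z$, the Galois group of the linear equation contains $\SL_2(\C)$ \cite{DL}. So on a general plane $S=\{a=\text{const}\}$ the Riccati equation has no algebraic solution, and $\F|_S$ is not virtually transversely additive.

Suppose that a Gauss--Manin symmetry exists. Restrict it to $S$, and choose an irreducible summand $W$, of rank $m$, on which it is non-zero. The $\partial_a$-components of the images of the flat sections are local first integrals of $\F|_S$. They are not all zero, by Lemma \ref{L:codim one}. By irreducibility they span a space of dimension $m$. Their Wronskian is a non-zero transverse differential of weight $m(m-1)/2$, and it is algebraic because $\det W$ is trivial. If $m\ge2$, a root of it is a closed algebraic $1$-form defining $\F|_S$, which is impossible.

So $m=1$ and $W$ is trivial. The $\partial_a$-component is then an algebraic first integral of $\F|_S$, hence a non-zero constant. Taking a trace, we obtain a field $\partial_a+B\partial_y$ along $S$ which commutes with $\delta$, where $B\in\C(z,y)$. This means that
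\[
\delta B-(2y+z)B=1 .
\]
A polar curve of $B$ dominating the $z$-line would be an algebraic solution. Hence $B\in\C(z)[y]$, and comparing top coefficients gives $\deg_yB\le2$. Write $B=b_0+b_1y+by^2$. The equation gives $b_1=b'+zb$, $b_0=b_1'/2+ab$, and
\[
b'''+(2+4a-z^2)b'-zb=2 .
\]
A rational solution of this equation has no finite pole. For a non-zero polynomial $b$, the left hand side has degree $\deg b+1\geq1$. So there is no solution, a contradiction.

\begin{thebibliography}{CDHP}
\bibitem[AC]{AC} E. Amerik and F. Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. 4 (2008).
\bibitem[BC]{BC} D. Bl\'azquez-Sanz and G. Casale, \emph{Parallelisms \& Lie connections}, SIGMA 13 (2017).
\bibitem[Bi]{Bi} T. Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal D$-module}, Invent. Math. 215 (2019).
\bibitem[Br]{Br} Y. Brunebarbe, \emph{Existence of the Shafarevich morphism for semisimple local systems on quasi-projective varieties}, arXiv:2305.09741.
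\bibitem[Cas]{Cas} G. Casale, \emph{Feuilletages singuliers de codimension un, groupo\"ide de Galois et int\'egrales premi\`eres}, Ann. Inst. Fourier 56 (2006).
\bibitem[CDHP]{CDHP} J. Cao, Y. Deng, C. D. Hacon and M. P\u{a}un, \emph{Two-step nilpotent monodromy of local systems on special varieties}, arXiv:2603.14539.
\bibitem[CDY]{CDY} B. Cadorel, Y. Deng and K. Yamanoi, \emph{Hyperbolicity and fundamental groups of complex quasi-projective varieties}, arXiv:2212.12225; see also Parts II and III, arXiv:2512.15367 and arXiv:2512.20360.
\bibitem[CF]{CF} S. Cantat and C. Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. Reine Angew. Math. 561 (2003).
\bibitem[CT]{CT} B. Claudon and F. Touzet, \emph{Structure of K\"ahler foliations with negative transverse Ricci curvature}, arXiv:2301.06473.
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
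\bibitem[DL]{DL} A. Duval and M. Loday-Richaud, \emph{Kova\v{c}i\v{c}'s algorithm and its application to some families of special functions}, Appl. Algebra Engrg. Comm. Comput. 3 (1992).
\bibitem[FP]{FP} C. Favre and J. V. Pereira, \emph{Foliations invariant by rational maps}, Math. Z. 268 (2011).
\bibitem[Ha]{Ha} R. Hain, \emph{The de Rham homotopy theory of complex algebraic varieties I}, K-Theory 1 (1987).
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
\bibitem[Kat]{Katz} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970).
\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981).
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
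\bibitem[Ko]{Ko} M. Kontsevich, \emph{Holonomic $\mathcal D$-modules and positive characteristic}, Jpn. J. Math. 4 (2009).
\bibitem[LP]{LP} Y. Laszlo and C. Pauly, \emph{On the Hitchin morphism in positive characteristic}, Int. Math. Res. Not. (2001).
\bibitem[LPRT]{LPRT} F. Lo Bianco, J. V. Pereira, E. Rousseau and F. Touzet, \emph{Rational endomorphisms of codimension one holomorphic foliations}, arXiv:2007.12541.
\bibitem[Mal]{Mal} B. Malgrange, \emph{Le groupo\"ide de Galois d'un feuilletage}, Monogr. Enseign. Math. 38 (2001).
\bibitem[Moc]{Moc} T. Mochizuki, \emph{Algebraic integrable connections with bounded irregularity}, arXiv:2603.02750.
\bibitem[Mol]{Mol} P. Molino, \emph{Riemannian foliations}, Birkh\"auser, 1988.
\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem[OAI]{OAI} OpenAI, \emph{Two-step monodromy of special quasi-projective varieties}, preprint, 2026, github.com/openai/math.
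\bibitem[PS]{PS} M. van der Put and M. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.
\bibitem[Ts]{Ts} R. Tsushima, \emph{Rational maps to varieties of hyperbolic type}, Proc. Japan Acad. Ser. A 55 (1979).
\end{thebibliography}

\end{document}
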